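\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand\C{\mathbb C}
\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand{\z}{\zeta}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\w}{{\bf w}}
\newcommand{\dd}{\mathfrak{d}}
\newcommand\Aut{\operatorname{Aut}}
\newcommand\Mult{\operatorname{Mult}}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{exm}{Example}

\title[Instanton corrections and tropical curves]{Instanton corrections and tropical curves\\ by exchanging contours}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Filippini and Stoppa showed that the leading wall-crossing jumps of the Gaiotto--Moore--Neitzke instanton corrections add up to a count of plane rational tropical curves. We give a short direct proof. Summed over trees, the corrections satisfy a three-term relation when two contours are exchanged. Applying this relation along a line which sweeps across the plane gives an exact wall-crossing formula with tropical coefficients, and the theorem is its leading term.
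\end{abstract}

\maketitle

\section{Introduction}

Gaiotto, Moore and Neitzke \cite{gmn} describe certain hyperk\"ahler metrics through an integral equation of Thermodynamic Bethe Ansatz type. Its iterative solution is built from integrals indexed by trees, the instanton corrections, and these jump when the central charge crosses a wall. Filippini and Stoppa (\cite{fs} Theorem B) proved that a weighted sum of the leading jumps is a tropical count.

Their proof is indirect. It treats the integral equation as a Riemann--Hilbert problem, and uses continuity of the solution across the wall to identify the sum with a coefficient in a Kontsevich--Soibelman factorization. That coefficient is then computed, over a larger lattice and a ring of nilpotent parameters, by the scattering diagram theory of Gross, Pandharipande and Siebert \cite{gps}. The later version in \cite{fgs} also rests on continuity and on \cite{gps}. Here we pass from the integrals to the curves directly, using the residue theorem, bilinearity of the pairing and the triangle inequality. No result on wall-crossing or on tropical invariants is assumed.

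Let $\Gamma=\Z\gamma\oplus\Z\eta$ carry the skew form with $\bra\gamma,\eta\ket=1$, and let $\Gamma^+$ be the set of nonzero $a\gamma+b\eta$ with $a,b\geq0$. For a central charge $Z\in\operatorname{Hom}(\Gamma,\C)$, $\alpha\in\Gamma^+$ and $R\geq1$ put
\[
\psi_\alpha(\z)=e^{\pi R(\z^{-1}Z_\alpha+\z\bar Z_\alpha)},\qquad
\rho(\z,\z')=\frac1{4\pi i}\frac{\z'+\z}{\z'-\z},\qquad
\ell_\alpha=\R_{<0}Z_\alpha .
\]
Rays are oriented towards the origin. Let $\T$ be a rooted tree with charges $\alpha_v\in\Gamma^+$ at its vertices, no two adjacent charges being proportional. Edges $u\to v$ point away from the root $o$. The \emph{instanton correction} of $\T$ is
\[
\G_\T(\z;Z)=\int_{\ell_{\alpha_o}}\frac{d\z'}{\z'}\rho(\z,\z')\psi_{\alpha_o}(\z')\prod_{\T'}\G_{\T'}(\z';Z),
\]
where $\T'$ runs over the components of $\T\setminus\{o\}$.

Fix a degree $\w=(\w_1,\w_2)$, that is, two nonempty lists of positive integers $w_{1j}$ and $w_{2j}$. Denote the charges $w_{1j}\gamma$, $w_{2j}\eta$ by $\alpha_1,\dots,\alpha_n$, with $\alpha_1=w_{11}\gamma$, and their sum by $c$. Let $\mathbb T(\w)$ be the set of isomorphism classes of trees as above with these $n$ charges and with root charge $\alpha_1$. Let $\Aut(\w')$ be the group of permutations of $\{2,\dots,n\}$ preserving the charges. Set
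\[
\W_\T=\frac{(-1)^{n-1}}{|\Aut(\T)|}\prod_{i,j}\frac1{w_{ij}^2}\prod_{u\to v}\bra\alpha_u,\alpha_v\ket,
\qquad
A_\w=\frac1{|\Aut(\w')|}\prod_{i,j}\frac1{w_{ij}^2}.
\]

On the tropical side, choose general lines $\dd_i\subset\Gamma\otimes\R$ parallel to $\alpha_i$. For nonempty $S\subset[n]=\{1,\dots,n\}$ put $\alpha_S=\sum_{i\in S}\alpha_i$. Let $N(S)$ count, with multiplicity, the rational tropical curves with an incoming end on each $\dd_i$, $i\in S$, and one outgoing end (see section \ref{tropSection}). Thus $N([n])$ is the count $N^{\rm trop}(\w)$ of \cite{gps}.

Consider a smooth path $Z(\tau)$ with $Z_\gamma,Z_\eta$ in the first quadrant. Suppose that $Z_\gamma$ comes before $Z_\eta$ in the clockwise order for $\tau<\tau_0$ (the $+$ side of the wall), and after it for $\tau>\tau_0$ (the $-$ side). For $\tau^-<\tau_0<\tau^+$ write $Z^+=Z(\tau^-)$, $Z^0=Z(\tau_0)$, $Z^-=Z(\tau^+)$. Fix $\z\in\C\setminus\ell_c(Z^0)$. For a partition $P$ of $[n]$ and $Z$ on the $\pm$ side, put
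\begin{equation}\label{Fpm}
F^\pm(P;Z)=\sum_\T\omega(\T)\,\G_\T(\z;Z),\qquad
\omega(\T)=\prod_{u\to v}\bra\alpha_v,\alpha_u\ket .
\end{equation}
The sum is over trees with $\omega(\T)\neq0$ whose vertices are the blocks $S\in P$, with charges $\alpha_S$, rooted at the block containing $1$. By freezing the rays of integration, both functions extend to a full neighbourhood of $Z^0$. Let $P_0$ be the partition into singletons.

\medskip
\noindent\textbf{Theorem A.} (Theorem \ref{thmA}). \emph{For all $Z$ near $Z^0$ and all $R\geq 1$,}
\[
F^+(P_0;Z)=\sum_P\Big(\prod_{S\in P}N(S)\Big)F^-(P;Z).
\]

The theorem of Filippini and Stoppa concerns the jump and the one-vertex integral
\begin{align*}
J_\w(\tau^\pm,R)&=\sum_{\T\in\mathbb T(\w)}\W_\T\big(\G_\T(\z;Z^+)-\G_\T(\z;Z^-)\big),\\
f(\z,R)&=\int_{\ell_c}\frac{d\z'}{\z'}\rho(\z,\z')\psi_c(\z')\Big|_{Z=Z^0}.
\end{align*}
It also concerns the signed tropical types $\{[\Upsilon_j]\}_\T$ which they attach to $\T$ and a labelling of its vertices by taking iterated residues. We recall their definition in section \ref{tropSection}.

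\medskip
\noindent\textbf{Theorem B.} (\cite{fs}; Theorem \ref{thmB}). \emph{Suppose that $c$ is primitive and that $\tau^\pm$ are close to $\tau_0$. Then}
\begin{equation}\label{expansion}
J_\w(\tau^\pm,R)=A_\w N^{\rm trop}(\w)f(\z,R)+O_{\tau^\pm}\big(e^{-2\pi R(|Z^0_c|+\delta)}\big)+O(|\tau^+-\tau^-|).
\end{equation}
\emph{The first error bound is for fixed $\tau^\pm$, with $\delta=\delta(\tau^\pm)>0$. The second is uniform in $R\geq1$. Moreover, for any choice of labellings,}
\begin{equation}\label{signs}
\sum_{\T\in\mathbb T(\w)}\W_\T\sum_{\{[\Upsilon_j]\}_\T}(-1)^{[\Upsilon_j]}=A_\w N^{\rm trop}(\w).
\end{equation}

\begin{rmk}
We use the kernel, exponentials and weights of \cite{fs} Section 2. Two normalizations there need care. First, $f$ at $\z=0$ is a Bessel function,
\begin{equation}\label{bessel}
f(0,R)=\frac i{4\pi}\int_\R e^{-2\pi R|Z^0_c|\cosh x}dx\sim\frac i{4\pi}\,\frac{e^{-2\pi R|Z^0_c|}}{\sqrt{R|Z^0_c|}}\qquad(R\to\infty).
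\end{equation}
This corrects the scale $(\pi R|Z^0_c|)^{-1}e^{-\pi R|Z^0_c|}$ printed in \cite{fs}. The first error in \eqref{expansion} is little-$o$ of both scales.

Second, the overall sign depends on conventions which vary within \cite{fs}. Orienting the rays outwards multiplies the left side of \eqref{signs} by $(-1)^{n-1}$. Using the twisted product $e_\alpha e_\beta=(-1)^{\bra\alpha,\beta\ket}e_{\alpha+\beta}$ multiplies it by $(-1)^{|\w_1||\w_2|}$. Neither factor depends on $\T$. With our choices, scalar integrals and inward rays, the identity holds exactly as printed.
\end{rmk}

\begin{exm}
Write $F(\beta_1,\dots,\beta_m)$ for the sum over trees when the contours of the charges $\beta_1,\dots,\beta_m$ lie in this clockwise order. The relation behind the proof is
\[
F(\dots,\alpha,\beta,\dots)=F(\dots,\beta,\alpha,\dots)+\bra\alpha,\beta\ket F(\dots,\alpha+\beta,\dots).
\]
It describes the two options for tropical edges which meet: they cross, or they merge at a vertex of multiplicity $\bra\alpha,\beta\ket$. For $\w=(1,1+2)$, three applications give
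\[
F(\gamma,\eta,2\eta)=F(\eta,2\eta,\gamma)+2F(\eta,\gamma+2\eta)+F(2\eta,\gamma+\eta)+2F(\gamma+3\eta).
\]
This is Theorem A, and the last coefficient is $N^{\rm trop}(1,1+2)=2$.
\end{exm}

Several ingredients are known. That a residue contracts an edge of a tree is used in \cite{stoppa}, \cite{fs} and \cite{fgs}; see also \cite{bks} Section 5.1. Sums over labelled trees weighted by pairings occur in the Joyce--Song formula \cite{js}. The closest argument we know is that of Alexandrov and Pioline \cite{ap}, who show that the jumps of such sums of integrals cancel those of sums over attractor flow trees. The relation above is the mechanism behind that cancellation, and we claim no novelty for it. Building tropical curves by successive collisions of general lines comes from \cite{gps} Sections 1 and 2. What we add is to let the order of the contours follow the order of the edges on a moving line. This removes the need for any intermediate invariant.

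Section \ref{exchangeSection} proves the relation and two elementary estimates. Section \ref{tropSection} proves Theorems A and B. Section \ref{qSection}, which they do not depend on, records a $q$-analogue of Theorem A.

\section{The exchange relation}\label{exchangeSection}

Write $Z_\alpha=|Z_\alpha|e^{-i\phi_\alpha}$, so that $\phi_\alpha$ is the clockwise angle, and substitute $\z'=-e^{-z}$. The ray $\ell_\alpha$ becomes the line $\R+i\phi_\alpha$, oriented from left to right, and
\begin{gather*}
\psi_\alpha=e^{-2\pi R|Z_\alpha|\cosh(z-i\phi_\alpha)},\\
\frac{d\z_v}{\z_v}\rho(\z_u,\z_v)=k(z_v-z_u)\,dz_v,\qquad k(z)=\frac1{4\pi i}\coth\frac z2 .
\end{gather*}
The kernel at the root becomes $r(z)=-\rho(\z,-e^{-z})$. Fix an open interval $Y\ni\phi_c(Z^0)$ of length less than $\pi/2$, so short that $r$ is holomorphic and bounded on $\R+iY$. Fix a closed ball $U$ of central charges around $Z^0$ on which $Z_\gamma,Z_\eta\neq0$ and $\phi_\gamma,\phi_\eta\in Y$. Then $\phi_\alpha\in Y$ for all $\alpha\in\Gamma^+$. On the $\pm$ side of the wall,
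\begin{equation}\label{order}
\phi_\alpha<\phi_\beta\iff\pm\bra\alpha,\beta\ket>0 .
\end{equation}

We now detach the contours from the central charge. Let $\T$ be any rooted tree with charges in $\Gamma^+$ adding up to $c$. Give its vertices \emph{heights} $y_v\in Y$, with adjacent heights distinct, and for $Z\in U$ put
\[
I_\T(y;Z)=\int_{\prod_v(\R+iy_v)}r(z_o)\prod_{u\to v}k(z_v-z_u)\prod_v\psi_{\alpha_v}(z_v)\,dz_v .
\]
The choice $y_v=\phi_{\alpha_v}(Z)$ gives $\G_\T(\z;Z)$.

\begin{lem}\label{estimates}
The integral $I_\T(y;Z)$ converges absolutely. Moreover:
\begin{enumerate}
\item For fixed $y$ it is Lipschitz in $Z\in U$, uniformly in $R\geq1$.
\item Suppose that $c$ is primitive, $\T$ has at least two vertices and $Z$ is off the wall. If each $y_v$ is close enough to $\phi_{\alpha_v}(Z)$, then $I_\T(y;Z)=O(e^{-2\pi R(|Z_c|+\delta)})$ for some $\delta>0$.
\end{enumerate}
\end{lem}

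\begin{proof}
Put $z_v=x_v+iy_v$ and $m_v=|Z_{\alpha_v}|\cos(y_v-\phi_{\alpha_v})$. The $m_v$ have a lower bound $m>0$ on $U$. The kernels are bounded on the contours, so the integrand is $O(\exp(-2\pi R\sum m_v\cosh x_v))$. This gives convergence. With $s=R\sum\cosh x_v$, the first derivatives of the integrand in $Z$ are $O(se^{-2\pi ms})$, hence $O(\exp(-\pi m\sum\cosh x_v))$ uniformly in $R\geq 1$. This gives (1).

Since $R\cosh x\geq R-1+\cosh x$, we also have $I_\T=O(e^{-2\pi R\sum m_v})$. In case (2) the charges are not all proportional, because their sum is primitive. Hence $\sum|Z_{\alpha_v}|>|Z_c|$, and so $\sum m_v>|Z_c|$ when each $y_v$ is close to $\phi_{\alpha_v}$.
\end{proof}

The same decay allows us to shift one contour at a time. By Cauchy's theorem $I_\T(y;Z)$ is locally constant in $y$, so it depends only on which end of each edge is higher. Suppose that $y'$ is obtained by raising $y_v$ past the height of exactly one neighbour $u$. Since $k$ is odd with residue $1/2\pi i$ at $0$, and $\psi_\alpha\psi_\beta=\psi_{\alpha+\beta}$, the residue theorem gives
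\begin{equation}\label{residue}
I_\T(y;Z)=I_\T(y';Z)\pm I_{\T/uv}(y;Z).
\end{equation}
The sign is $+$ if $u\to v$ and $-$ if $v\to u$. In $\T/uv$ the edge is contracted to a vertex of charge $\alpha_u+\alpha_v$ and height $y_u$.

For an \emph{ordered} partition $(S_1,\dots,S_p)$ of $[n]$, choose heights $y_{S_1}<\dots<y_{S_p}$ and set
\[
F(S_1,\dots,S_p)=\sum_\T\omega(\T)\,I_\T(y;Z).
\]
The sum is over all trees on the set of blocks, rooted at the block containing $1$. It is a function of $Z\in U$ which does not depend on the heights chosen.

\begin{lem}\label{exchange}
For consecutive blocks $S,S'$ we have
\[
F(\dots,S,S',\dots)=F(\dots,S',S,\dots)+\bra\alpha_S,\alpha_{S'}\ket\,F(\dots,S\cup S',\dots).
\]
\end{lem}

\begin{proof}
Raise $y_S$ just past $y_{S'}$. Only the trees containing the edge $SS'$ produce a residue. Whichever way this edge points, its factor in $\omega(\T)$ times the sign in \eqref{residue} equals $\bra\alpha_S,\alpha_{S'}\ket$.

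Fix the contracted tree $\overline\T$. The trees which contract to it are obtained by attaching each edge at the vertex $S\cup S'$ either to $S$ or to $S'$, independently. These edges keep their directions. Since $\alpha_{S\cup S'}=\alpha_S+\alpha_{S'}$, bilinearity shows that the product of the remaining factors of $\omega(\T)$, summed over these choices, is $\omega(\overline\T)$.
\end{proof}

Given an unordered partition $P$, list its blocks so that $\pm\bra\alpha_{S_i},\alpha_{S_j}\ket\geq0$ for $i<j$, and define
\[
F^\pm(P;Z)=F(S_1,\dots,S_p),\qquad Z\in U.
\]
By Lemma \ref{exchange} the order among blocks with proportional charges does not matter. By \eqref{order} this agrees with \eqref{Fpm} on the $\pm$ side, so it is the extension described in the introduction.

\section{Wall-crossing and tropical curves}\label{tropSection}

Write $\dd_i=\{\xi\in\Gamma\otimes\R:\bra\alpha_i,\xi\ket=\mu_i\}$. A \emph{curve on} $S\subset[n]$ is a rational plane tropical curve with one end on each $\dd_i$, $i\in S$, going to infinity with weighted direction $-\alpha_i$, and one further \emph{free end}. Explicitly, it is a tree with vertices of valency at least three, mapped to the plane so that each edge is a nondegenerate segment or ray with an integral weighted direction. At each vertex the outgoing weighted directions add up to zero. The only curve on $\{i\}$ is the line $\dd_i$.

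Orient all edges towards the free end, and consider an edge which has the ends $i\in S'$ behind it. By induction from the ends, it has weighted direction $\alpha_{S'}$ and lies on the line
\[
\dd_{S'}=\Big\{\xi:\bra\alpha_{S'},\xi\ket=\sum_{i\in S'}\mu_i\Big\}.
\]
Indeed, at a vertex both the directions and the equations of the incoming edges add up. (This is the tropical Menelaus relation, cf.\ \cite{mik}.)

Say that the point $a\gamma+b\eta$ has \emph{time} $a+b$ and \emph{position} $a$. Time increases along every edge. Each $\dd_S$ is the trajectory of a point moving at constant velocity, and $\dd_S$ is faster than $\dd_{S'}$ exactly when $\bra\alpha_S,\alpha_{S'}\ket>0$. We take the $\dd_i$ general in the following sense.
\begin{itemize}
\item[$(*)$] For each partition $P$ the lines $\dd_S$, $S\in P$, are distinct, and no two pairs of them cross at the same time.
\end{itemize}
This excludes finitely many hyperplanes in the space of $(\mu_i)$, since the lines of one partition can be translated independently.

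By $(*)$ each vertex has exactly two incoming edges, with nonproportional directions $\alpha_{S'},\alpha_{S''}$. Its multiplicity is $|\bra\alpha_{S'},\alpha_{S''}\ket|$. The multiplicity $\Mult$ of a curve is the product over its vertices, and $N(S)$ is the sum of the multiplicities of the curves on $S$. The sum is finite, because a curve is determined by its tree with labelled ends.

\begin{thm}\label{thmA}
For $Z\in U$ we have
\[
F^+(P_0;Z)=\sum_P\Big(\prod_{S\in P}N(S)\Big)F^-(P;Z).
\]
\end{thm}

\begin{proof}
A \emph{forest} $C$ is a partition of $[n]$ together with a curve on each block. Its multiplicity is the product of those of its curves. Call a time \emph{critical} if two lines $\dd_S,\dd_{S'}$ with $S\cap S'=\emptyset$ cross at that time. There are finitely many critical times. For noncritical $t$, let $F_t(C)=F(S_1,\dots,S_p)$, where the blocks of $C$ are listed by increasing position of $\dd_S$ at time $t$. Put
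\[
\Sigma(t)=\sum_C\Mult(C)\,F_t(C),
\]
summing over the forests whose vertices all occur before time $t$.

For $t\ll0$ the only such forest consists of the lines $\dd_i$. The faster lines come first, so $\Sigma(t)=F^+(P_0;Z)$. For $t\gg0$ every forest occurs and the slower lines come first, so $\Sigma(t)$ is the right hand side of the theorem. It remains to compare $\Sigma$ at times $t_-$ and $t_+$ just before and just after a critical time $t_0$.

Let $C$ occur in $\Sigma(t_-)$. If no two of its free ends meet at time $t_0$, then $F_{t_-}(C)=F_{t_+}(C)$. Otherwise, by $(*)$, exactly one pair meets. The two blocks $S,S'$ are consecutive at time $t_-$, say with $S$ first. Then $S$ is the faster, so $\bra\alpha_S,\alpha_{S'}\ket>0$. Let $C'$ be the forest obtained by stopping both ends where they meet and continuing along $\dd_{S\cup S'}$. Its new vertex has multiplicity $\bra\alpha_S,\alpha_{S'}\ket$, so Lemma \ref{exchange} says that
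\[
\Mult(C)F_{t_-}(C)=\Mult(C)F_{t_+}(C)+\Mult(C')F_{t_+}(C').
\]
Conversely, take a forest which occurs in $\Sigma(t_+)$ but not in $\Sigma(t_-)$. Cutting it at time $t_-$ and prolonging the cut edges gives a forest $C$ in $\Sigma(t_-)$. By $(*)$ the given forest is $C'$, and it arises from this $C$ only. Summing over $C$ gives $\Sigma(t_-)=\Sigma(t_+)$.
\end{proof}

We now recall how the signs in \eqref{signs} are defined in \cite{fs} Section 3. Let $\T\in\mathbb T(\w)$ and $y^\pm_v=\phi_{\alpha_v}(Z^\pm)$. Starting from the heights $y^+$, move each vertex $v$ to the height $\phi_{\alpha_v}(Z^-)$, one at a time in the order given by the labelling. Apply \eqref{residue} at each crossing, and treat each residue term in the same way. Coinciding heights are separated by arbitrarily small displacements. Each move puts one more vertex in place or lowers the number of vertices, so the process ends with a finite sum
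\begin{equation}\label{process}
I_\T(y^+;Z)=\sum_j\epsilon_j\,I_{\T_j}(y^j;Z),\qquad\epsilon_j=\pm1,
\end{equation}
in which every $y^j_v$ is arbitrarily close to $\phi_{\alpha_v}(Z^-)$. The types $[\Upsilon_j]$ are indexed by the terms in which $\T_j$ is a single vertex. The type records the sequence of contractions, and its sign is $(-1)^{[\Upsilon_j]}=\epsilon_j$. Since \eqref{process} is obtained from \eqref{residue} alone, it holds with the same terms for every $Z\in U$.

\begin{thm}\label{thmB}
If $c$ is primitive and $\tau^\pm$ are close to $\tau_0$, then \eqref{expansion} and \eqref{signs} hold.
\end{thm}

\begin{proof}
The group $\Aut(\w')$ acts on the trees with vertex set $[n]$, root $1$ and $\omega(\T)\neq0$. The orbits are the elements of $\mathbb T(\w)$, and the stabilizer of $\T$ is $\Aut(\T)$. Since $\W_\T=\omega(\T)|\Aut(\T)|^{-1}\prod w_{ij}^{-2}$, we get
\begin{equation}\label{orbits}
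\sum_{\T\in\mathbb T(\w)}\W_\T\,I_\T(y^\pm;Z)=A_\w F^\pm(P_0;Z),\qquad Z\in U.
\end{equation}
In particular $J_\w=A_\w\big(F^+(P_0;Z^+)-F^-(P_0;Z^-)\big)$.

Put $Z^*=(Z^0_c/Z^-_c)\,Z^-$. This central charge lies on the $-$ side, satisfies $Z^*_c=Z^0_c$, and is within $O(|\tau^+-\tau^-|)$ of both $Z^+$ and $Z^-$. We take $\tau^\pm$ so close to $\tau_0$ that all three lie in $U$. The functions $F^\pm(P_0;\cdot)$ can be computed with heights independent of $\tau^\pm$. So Lemma \ref{estimates} (1) and Theorem \ref{thmA} give, uniformly in $R\geq1$,
\begin{align*}
J_\w&=A_\w\big(F^+(P_0;Z^*)-F^-(P_0;Z^*)\big)+O(|\tau^+-\tau^-|)\\
&=A_\w\sum_{P\neq P_0}\Big(\prod_{S\in P}N(S)\Big)F^-(P;Z^*)+O(|\tau^+-\tau^-|).
\end{align*}
The partition with one block contributes $A_\w N^{\rm trop}(\w)f(\z,R)$. By \eqref{Fpm} and Lemma \ref{estimates} (2), the others contribute $O_{\tau^\pm}(e^{-2\pi R(|Z^0_c|+\delta)})$. This proves \eqref{expansion}.

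The signs do not depend on $\z$, so for \eqref{signs} we may take $\z=0$. Let $g(R)$ be the one-vertex integral of charge $c$ at $Z^-$. It is given by \eqref{bessel} with $Z^-$ in place of $Z^0$. Evaluate \eqref{process} and Theorem \ref{thmA} at $Z=Z^-$ and divide by $g(R)$. By Lemma \ref{estimates} (2), every term with more than one vertex tends to $0$ as $R\to\infty$. Hence
\[
\lim_{R\to\infty}\frac{I_\T(y^+;Z^-)}{g(R)}=\sum_{\{[\Upsilon_j]\}_\T}(-1)^{[\Upsilon_j]},
\qquad
\lim_{R\to\infty}\frac{F^+(P_0;Z^-)}{g(R)}=N^{\rm trop}(\w).
\]
Substituting these limits in \eqref{orbits} proves \eqref{signs}.
\end{proof}

\begin{exm}
For $\w=(1+1,1+2)$, put a further $\gamma$ in front of each of the four terms in the example of the introduction, and reorder by Lemma \ref{exchange}. The four terms contribute $0$, $2\cdot1$, $0$ and $2\cdot3$ to the coefficient of $F(2\gamma+3\eta)$. So $N^{\rm trop}(1+1,1+2)=8$, the value found in \cite{fs}.
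\end{exm}

\begin{rmk}
For primitive $c$, the two limits above also show that the sum of signs is independent of the labelling, and that $N^{\rm trop}(\w)$ is independent of the general lines $\dd_i$. Primitivity enters only through Lemma \ref{estimates} (2). Theorem \ref{thmA} holds without it, and for arbitrary charges $\alpha_i\in\Gamma^+$.
\end{rmk}

\section{A $q$-analogue}\label{qSection}

The proof of Theorem \ref{thmA} uses nothing about $F$ except Lemma \ref{exchange}, so it also applies to deformations of that relation. We illustrate this with integrals modelled on the refined ones of Alexandrov, Manschot and Pioline \cite{amp}. They differ from the $q$-deformed corrections sketched in \cite{fs} Section 4, about which we make no claim.

Define $\widehat F(S_1,\dots,S_p)$ by replacing the factor $\sum_\T\omega(\T)\prod_{u\to v}k(z_v-z_u)$ in the integrand of $F$ with
\[
(q^{\frac12}-q^{-\frac12})^{1-p}\sum_{(v_1,\dots,v_p)}q^{\frac12\sum_{i<j}\bra\alpha_{v_j},\alpha_{v_i}\ket}\prod_{i=1}^{p-1}k(z_{v_{i+1}}-z_{v_i}),
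\]
where the sum is over all listings of the blocks. When $y_S$ is raised past $y_{S'}$, residues come from the listings in which $S$ and $S'$ are adjacent. Each listing for the merged partition arises from two of these, with extra factors $q^{\frac12\bra\alpha_S,\alpha_{S'}\ket}$ and $-q^{-\frac12\bra\alpha_S,\alpha_{S'}\ket}$. So $\widehat F$ satisfies Lemma \ref{exchange} with coefficient $[\bra\alpha_S,\alpha_{S'}\ket]_q$, where
\[
[m]_q=\frac{q^{m/2}-q^{-m/2}}{q^{1/2}-q^{-1/2}}.
\]
Theorem \ref{thmA} therefore holds for $\widehat F$ with each vertex multiplicity $m$ replaced by $[m]_q$, that is, with the Block--G\"ottsche counts \cite{bg} in place of $N(S)$.

\end{document}
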